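# Complete Manin relations for the multiperiods of modular forms

Claude

*Autonomous unpublished manuscript*

# Introduction

## 0. Periods of a modular form and their iteration

Let $\Gamma=PSL_2(\mathbb Z)$, $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $U=ST^{-1}$. For even $l\ge2$, let $V_l$ be the space of rational polynomials of degree at most $l-2$, with the left action $\gamma P=P|_{2-l}\gamma^{-1}$. For a $\Gamma$-module $M$ put
$$W(M)=\{x\in M:\ (1+S)x=(1+U+U^2)x=0\},\qquad W_l=W(V_l).$$
Let $S_l$ be the space of cusp forms of weight $l$ and $d_l$ its dimension. To $f\in S_l$ we attach $\omega_f=f(z)(X-z)^{l-2}dz$ and $P_f=\int_\tau\omega_f$, where $\tau$ is the geodesic from $i\infty$ to $0$. Then $P_f\in W_l\otimes\mathbb C$. By Eichler and Shimura, $H_l=W_l/\mathbb Q(X^{l-2}-1)$ has dimension $2d_l$.

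Manin [M2, M3] iterated these integrals, and their cohomology has been studied in [BC, Br, Ha]. Provost [P1] asked which linear equations they satisfy in a given length $n$. He constructs an ideal $\mathcal A_n$ of relations by recursive intersections, and gives generators for $n=2$ (see also [P2]). His main theorem asserts that its solution space is the smallest rational space containing certain boundary terms and, over $\mathbb C$, the multiperiod polynomials.

We determine in every length all the relations that are independent of the weights, with explicit generators and no boundary terms. For $n\ge3$ there are more of them than $\mathcal A_n$ contains. We then solve these equations. At fixed weight, we show that the minimality assertion is false in general, and we give two replacements for it.

## 1. The multiperiod polynomial

Fix even weights $k=(k_1,\dots,k_n)$ with $k_i\ge4$. Put $[n]=\{1,\dots,n\}$ and $V_k=\bigotimes V_{k_i}$, with variables $X_1,\dots,X_n$. Define
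$$R_k:\bigotimes_iS_{k_i}\to V_k^{\mathfrak S_n}\otimes\mathbb C,\qquad f_1\otimes\dots\otimes f_n\mapsto\Big(\int_\tau\omega_{f_{\sigma(1)}}\cdots\omega_{f_{\sigma(n)}}\Big)_\sigma .$$
Here $\omega_{f_i}$ carries the variable $X_i$, and the first form is the one nearest to the start of the path. The image is denoted $MP(k)$. These are the polynomials of [P1], up to a constant and the order of integration.

A *word* is a sequence $w=(i_1,g_1)\cdots(i_m,g_m)$ with distinct *indices* $i_j\in[n]$ and *labels* $g_j\in\Gamma$. We use the following notation:

- $\tilde w$ is the reversed word;
- $w\gamma$ is obtained by multiplying each label on the right by $\gamma$;
- $u*v$ is the sum of the shuffles of two words with disjoint indices;
- $[a..b]$ is the word $(a,1)\cdots(b,1)$.

The group $G_n=\Gamma^n\rtimes\mathfrak S_n$ multiplies labels on the left and permutes indices. It acts simply transitively on words of length $n$, so we identify their span with $\mathbb Z[G_n]$, taking $[1..n]$ as unit. For such a word and $P=(P^\sigma)_\sigma$, let $\langle w,P\rangle$ be the polynomial $P^\sigma$, where $\sigma(j)=i_j$, with $g_j$ applied to the variable $X_{i_j}$ for each $j$.

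## 2. Delimitation of $MP(k)$ by an ideal

For a nonempty word $w$ put
$$\mathsf S(w)=\sum_{w=uv}u*(vS),\qquad \mathsf U(w)=\sum_{w=uvx}u*(vU)*(xU^2),$$
where the factors may be empty. Let $\mathcal R_n$ be the left ideal of $\mathbb Z[G_n]$ generated by the $2n$ elements
$$\mathsf S([1..j])*[j+1..n],\qquad \mathsf U([1..j])*[j+1..n]\qquad(1\le j\le n).$$
These are Manin's noncommutative relations, made linear by the shuffle product. Our main result is that they are complete, and that a single eigenform of large weight detects any element outside $\mathcal R_n$.

**Theorem 0.1.** *For $a\in\mathbb Z[G_n]$ the following are equivalent.*

*(a) $a\in\mathcal R_n$.*

*(b) $\langle a,MP(k)\rangle=0$ for all $k$.*

*(c) For infinitely many $l$ there are normalised Hecke eigenforms $f_1,\dots,f_n\in S_l$, distinct or not, such that $\langle a,R_{(l,\dots,l)}(f_1\otimes\dots\otimes f_n)\rangle=0$.*

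The ideals $\mathcal I_n\subset\mathbb Z[\Gamma^n]$ and $\mathcal A_n$ of [P1] are recalled in §2.3.

**Proposition 0.2.** *We have $\mathcal I_n=\mathcal R_n\cap\mathbb Z[\Gamma^n]$ for all $n$. We have $\mathcal A_n=\mathcal R_n$ for $n\le2$, and $\mathcal A_n\subsetneq\mathcal R_n$ for every $n\ge3$.*

## 3. Explicit description in every length

Put $W_k=\{P\in V_k^{\mathfrak S_n}:\langle\mathcal R_n,P\rangle=0\}$. The relations with $j=1$ give $\sum_\sigma P^\sigma\in\bigotimes W_{k_i}$. Hence there is a map
$$\Phi:W_k\to\bigotimes_iH_{k_i},\qquad P\mapsto\sum_\sigma P^\sigma .$$
We define the boundary part by $ME_k=\ker\Phi$. For $n=2$ it is the Eisenstein part of [P1, P2].

For $\emptyset\ne B\subset[n]$, let $L_B$ be the part of the free Lie algebra on $\bigoplus_{i\in B}V_{k_i}$ that has degree one in each summand. It is a sum of $(|B|-1)!$ copies of $\bigotimes_{i\in B}V_{k_i}$. By the Clebsch–Gordan formula, $W(L_B)$ is therefore an explicit sum of classical spaces $W_l$. Write $\mathrm{pr}$ for the equivariant projection onto $\Gamma$-invariants.

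With $\pi$ running over the set partitions of $[n]$, define
$$\partial:\bigoplus_\pi\bigotimes_{B\in\pi}W(L_B)\to\bigoplus_\pi\bigoplus_{B\in\pi}\Big(L_B^\Gamma\otimes\bigotimes_{B'\in\pi,\,B'\ne B}W(L_{B'})\Big)$$
as the sum, over all ways of merging two blocks, of $x\otimes x'\mapsto\mathrm{pr}([x,Ux']+[x',Ux])$.

**Theorem 0.3.** *1) For all $n$ and $k$ there is an isomorphism $W_k\cong\ker\partial$ over $\mathbb Q$.*

*2) The image of $\Phi$ consists of the tensors killed by contraction with the Haberland pairing $\{\,,\}$ in every pair of positions $i<j$ with $k_i=k_j$.*

*3) If $d_{k_i}\ge2n-3$ for all $i$, then, in terms of Kronecker symbols,*
$$\dim W_k=\sum_{\sigma\in\mathfrak S_n}\ \prod_{B\text{ cycle of }\sigma}\left(\frac16\prod_{i\in B}(k_i-1)-\frac12\prod_{i\in B}\Big(\frac{-4}{k_i-1}\Big)-\frac23\prod_{i\in B}\Big(\frac{-3}{k_i-1}\Big)\right).$$

For $n=2$, the map $\Phi$ is thus onto unless $k_1=k_2$ and $d_{k_1}>0$, in which case its cokernel is a line. This criterion was observed numerically in small weights in [P2] and left open there. It also corrects the decomposition $W=MP\oplus\overline{MP}\oplus E$ stated in [P1, Introduction, §6].

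## 4. Minimality at fixed weight

Let $W_k^{\rm H}\subset W_k$ be defined by requiring that $\Phi(P)$ be killed by the contractions $\{T_m\,\cdot,\cdot\}$, for all Hecke operators $T_m$ and all $i<j$ with $k_i=k_j$. Call a rational subspace of $V_k^{\mathfrak S_n}$ *admissible* if it contains $ME_k$ and its complexification contains $MP(k)$. Let $\varrho_f$ be the ratio of the even and odd periods of an eigenform $f$.

**Theorem 0.4.** *Suppose that all $d_{k_i}\ge1$.*

*1) The space $W_k^{\rm H}$ is admissible. It is strictly smaller than $W_k$ exactly when some weight $l$ with $d_l\ge2$ occurs at least twice in $k$.*

*2) It is the smallest admissible space if the numbers $\varrho_f$, for the eigenforms of the weights occurring in $k$, are algebraically independent.*

*3) Suppose that all $d_{k_i}=1$, and let $m_f$ be the multiplicity in $k$ of the weight of $f$. Then $W_k$ is the smallest admissible space if and only if the monomials $\prod_f\varrho_f^{e_f}$, $0\le e_f\le m_f$, are linearly independent over $\mathbb Q$.*

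So $k=(24,24)$ is a counterexample to the minimality theorem of [P1, Introduction, §5] and [P2, Théorème 1.2]. The irrationality results deduced from that theorem in [P2] need another proof. Minimality for all $k=(12,\dots,12)$ is equivalent to the transcendence of $\varrho_\Delta$. We do not prove this transcendence, nor the hypothesis of 2).

There is an unconditional statement at each weight once poles are allowed. Let $\widetilde S_l$ be the space of meromorphic modular forms of weight $l$ that vanish at the cusp and are holomorphic outside $\Gamma e^{i\pi/3}$. The same convergent integrals define $R_k$ on $\bigotimes\widetilde S_{k_i}$. A tensor is *of the second kind* if it is killed by iterated integration, in any nonempty ordered set of its factors, along any loop avoiding $\Gamma e^{i\pi/3}$.

**Theorem 0.5.** *For all $n$ and $k$, the image under $R_k$ of the tensors of the second kind is exactly $W_k\otimes\mathbb C$.*

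For $n=1$, results of this kind go back to Eichler [Ei]; see also [BGKO].

## 5. Organisation of the text

Chapter 1 collects known facts. Theorem 0.1 and Proposition 0.2 are proved in Chapter 2, Theorem 0.3 in Chapter 3, and Theorems 0.4 and 0.5 in Chapter 4.

# Chapter 1. Reminders

## 1.1. Simple periods

The map $\gamma\mapsto(\gamma0)-(\gamma\infty)$ induces an isomorphism [M1]
$$\mathbb Z[\Gamma]\big/\big(\mathbb Z[\Gamma](1+S)+\mathbb Z[\Gamma](1+U+U^2)\big)\cong\mathbb Z[\mathbb P^1(\mathbb Q)]^0.\tag{1}$$

Let $(\,,)$ be the standard invariant symmetric form on $V_l$. The Haberland pairing on $W_l$ is
$$\{x,y\}=(x,Uy)-(y,Ux)=\big(x|(T-T^{-1}),y\big).$$
We use the following facts from [KZ, PP].

- The radical of $\{\,,\}$ is spanned by $X^{l-2}-1$, so $H_l$ is symplectic.
- The Hecke operators act on $H_l$, and $H_l\otimes\overline{\mathbb Q}$ is the orthogonal sum of their eigenplanes $H_f$, one for each normalised eigenform.
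- The class of $P_f$ is $\Omega_f^+e_f^++\Omega_f^-e_f^-$, where $\Omega_f^\pm\neq0$ and $e_f^\pm$ is an even and odd basis of $H_f$.

We take $e_f^\pm$ rational when $d_l=1$, and put $\varrho_f=\Omega_f^+/\Omega_f^-$.

Call a $\Gamma$-module *algebraic* if it is a finite sum of modules $V_l$. Tensor products and subquotients of algebraic modules are algebraic. For such an $M$ put $M^-=\ker(1+S)$. The sequence
$$0\to W(M)\to M^-\xrightarrow{1+U+U^2}M^U\xrightarrow{\ \mathrm{pr}\ }M^\Gamma\to0\tag{2}$$
is exact, because a $U$-invariant linear form vanishes on $M^-$ exactly when it is $\Gamma$-invariant. Hence
$$\dim W(M)-\dim M^\Gamma=\tfrac16\dim M-\tfrac12\operatorname{tr}(S|M)-\tfrac23\operatorname{tr}(U|M).\tag{3}$$
On $V_l$ these traces are $\big(\frac{-4}{l-1}\big)$ and $\big(\frac{-3}{l-1}\big)$.

## 1.2. Iterated integrals

A *character* is a function $\phi$ on words, extended linearly, with values in a commutative ring, such that $\phi(\emptyset)=1$ and $\phi(u*v)=\phi(u)\phi(v)$. Characters form a group, with
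$$(\phi\psi)(w)=\sum_{w=uv}\phi(u)\psi(v),\qquad\phi^{-1}(w)=(-1)^{|w|}\phi(\tilde w).$$

Given $1$-forms $\eta_1,\dots,\eta_n$ and a path $c$, put $I_c(w)=\int_cg_1^*\eta_{i_1}\cdots g_m^*\eta_{i_m}$. Then $I_c$ is a character, $I_{cc'}=I_cI_{c'}$, and $I_c(w\gamma)=I_{\gamma c}(w)$. For holomorphic forms that decay exponentially at the cusps, $I_c$ depends only on the homotopy class of $c$ [Ch, M2].

Since $g^*\omega_f=g\omega_f$, we have $\langle w,R_k(\otimes f_i)\rangle=I_\tau(w)$ for $\eta_i=\omega_{f_i}$. The paths $\tau\cdot S\tau$ and $\tau\cdot U\tau\cdot U^2\tau$ are closed, so $I_\tau$ kills every $\mathsf S(w)$ and $\mathsf U(w)$. This proves (a)$\Rightarrow$(b) in Theorem 0.1, and (b)$\Rightarrow$(c) is clear.

# Chapter 2. The ideal of relations

## 2.1. A model on the boundary

Let $\mathcal L$ be the quotient of $\Gamma\times\mathbb R$ by $(gT,t)\sim(g,t+1)$. It is a disjoint union of ordered lines $\mathcal L_r=\{(g,t):g\infty=r\}$, one for each cusp $r$. The group $\Gamma$ acts freely on it and preserves the orders. We consider functions of points $x_i\in\mathcal L$ lying in distinct orbits.

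For $w=(i_1,g_1)\cdots(i_m,g_m)$ put $y_j=g_j^{-1}x_{i_j}$. Let $h_r(w)$ be the indicator function of the condition
$$y_1,\dots,y_m\in\mathcal L_r,\qquad y_1<\dots<y_m.$$
Then $h_r$ is a character and $h_r(w\gamma)=h_{\gamma r}(w)$. Put
$$\chi=h_\infty^{-1}h_0 .$$
Explicitly, $\chi(w)=(-1)^j$ if $y_1>\dots>y_j$ in $\mathcal L_\infty$ and $y_{j+1}<\dots<y_m$ in $\mathcal L_0$ for some $j$, and $\chi(w)=0$ otherwise. The character $w\mapsto\chi(w\gamma)$ is $h_{\gamma\infty}^{-1}h_{\gamma0}$. By telescoping, $\chi$ kills every $\mathsf S(w)$ and $\mathsf U(w)$.

Call a word *normal* if its first letter has the least index of the word and has label $1$. The next lemma uses the wall-crossing method of Varchenko and Gelfand [VG].

**Lemma 2.1.** *The monomials $\prod_\nu h_{r_\nu}(w_\nu)$, where the $w_\nu$ are normal words whose index sets partition a given set $B$, are linearly independent.*

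*Proof.* We induct on $|B|$. Let $p=\max B$ and take a linear relation.

A monomial in which $p$ is not alone in its word comes from a unique monomial $\mu$ on $B\setminus\{p\}$, by inserting a letter $(p,\gamma)$ after the $s$-th letter $(i_s,g_s)$ of one of its words, with $s\ge1$. Fix $\mu$, that word, and $\gamma$. Let $c_s$ be the corresponding coefficient in the relation, and put $c_0=0$.

Take the jump of the relation as $x_p$ increases through $\gamma g_s^{-1}x_{i_s}$. This is a relation among monomials on $B\setminus\{p\}$, in which $\mu$ has coefficient $c_s-c_{s-1}$. By induction all the $c_s$ vanish.

Each remaining monomial is a monomial on $B\setminus\{p\}$ times the indicator of $x_p\in\mathcal L_r$, for some $r$. Restrict $x_p$ to each line and apply the induction again. ∎

**Proposition 2.2.** *The kernel of $\chi$ on $\mathbb Z[G_n]$ is $\mathcal R_n$.*

*Proof.* Write a word as $uxv$, with $x$ its letter of least index. Then $u*(xv)$ is $uxv$ plus words in which $x$ comes earlier. So every word is an integral shuffle polynomial in the words $w\gamma$ with $w$ normal. In particular, every $h_r(u)$ with $u$ nonempty is a polynomial without constant term in the generators of Lemma 2.1.

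For each cusp $r\ne\infty$, choose $b_r\in\mathbb Z[\Gamma]$ with image $(r)-(\infty)$ in (1). Modulo products, $\mathsf S(w\gamma)\equiv w\gamma(1+S)$ and $\mathsf U(w\gamma)\equiv w\gamma(1+U+U^2)$. By (1) and induction on length, any $a\in\mathbb Z[G_n]$ is congruent modulo $\mathcal R_n$ to an integral shuffle polynomial $Q$ in the elements $wb_r$, with $w$ normal.

Modulo products of the functions $h$, we have
$$\chi(wb_r)\equiv h_r(w)-h_\infty(w).$$
If $Q\ne0$, its terms with the fewest factors therefore give $\chi(a)\ne0$, by Lemma 2.1. ∎

## 2.2. Eigenforms of large weight

In large weight an eigenform is governed near the cusp by its first Fourier coefficient, an idea used for simple periods in [CFI]. We use it to make cusp forms imitate Gaussians on the line $\mathcal L_\infty$.

Fix a finite set $\Sigma\subset\Gamma$, an integer $\nu_0\ge0$, and a finite set $Z\subset\mathbb Q$ with $|Z|\ge3$ that contains all finite cusps $g\infty$ with $g\in\Sigma$. Let $f\in S_l$ be a normalised eigenform. Put
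$$M=\Big\lfloor\frac{l-2-\nu_0}{|Z|}\Big\rfloor,\qquad K=M|Z|,\qquad z_0=\frac{iK}{2\pi},\qquad z=z_0\Big(1+\frac t{\sqrt K}\Big),$$
$$G_f(t)=e^Kf(z)\prod_{r\in Z}\Big(\frac{z-r}{z_0-r}\Big)^M.$$
Note that $l-K$ is bounded. For $\nu\le\nu_0$, the form $\eta=t^\nu G_f(t)\,dt$ equals $f(z)p(z)\,dz$ with $\deg p\le l-2$. The constants below depend only on $\Sigma$, $Z$ and $\nu_0$.

**Lemma 2.3.** *As $l\to\infty$, uniformly in $f$:*

*1) $G_f(t)\to e^{-t^2/2}$, and $|G_f(t)|\le Ce^{-c|t|}$ for $\operatorname{Re}t\ge-\sqrt K/3$ and $|\operatorname{Im}t|\le1$.*

*2) Let $\ell$ be the vertical path from $i$ to $i\infty$, and let $g\in\Sigma$. The integral of $|g^*\eta|$ is $O(e^{-cK})$ over all of $\ell$ if $g\infty\ne\infty$, and over the part $2\pi\operatorname{Im}z\le0.8K$ of $\ell$ if $g\infty=\infty$.*

*Proof.* Put $u=2\pi\operatorname{Im}z$. Deligne's bound [De] gives $|a_m(f)|\le2m^{l/2}$. Using $m\le2^{m-1}$ for the first estimate, and maximising $m^{l/2+2}e^{-mu}$ for the second, we get
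$$f(z)=e^{2\pi iz}\big(1+O((2/e)^{l/2})\big)\ \ (u\ge l/2),\qquad|f(z)|\le Cl^2\Big(\frac l{2eu}\Big)^{l/2}\ \ (u\ge1).$$

1\) In this region $u\ge l/2$, so
$$G_f(t)=(1+o(1))\,e^{-\sqrt Kt}\Big(1+\frac t{\sqrt K}\Big)^K\prod_{r\in Z}\Big(\frac{1-r/z}{1-r/z_0}\Big)^M.$$
The last product is bounded, and tends to $1$ for fixed $t$. This gives the limit. Replacing $t$ by its real part changes $|1+t/\sqrt K|^K$ by a bounded factor. The bound then follows from $\log(1+x)-x\le-c\min(x^2,|x|)$.

2\) On $T^m\ell$ we have $|G_f|\le|f|\,e^K((u+A)/K)^K$ for a constant $A$. For $l/2\le u\le0.8K$ this is $O(e^{K(1-v+\log v)})$, with $v=(u+A)/K\le0.9$. For $u\le l/2$ it is at most
$$l^{O(1)}\Big(\frac{e(u+A)^2}{2ul}\Big)^{l/2}\le l^{O(1)}\big(e/4+o(1)\big)^{l/2}.$$
Both bounds are exponentially small, and the factor $t^\nu$ is polynomial in $l$.

Suppose now that $g\infty=r\in Z$. Then $g^*\eta=f\cdot(p|_{2-l}g)\,dz$, and the $M$ factors $z-r$ of $p$ become constants in $p|_{2-l}g$. So $\big|p|_{2-l}g\big|\le C^ll^{-l}u^{l-M}$ on $\ell$. Since $M\le l/3$,
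$$\int_{2\pi}^\infty|f|\,u^{l-M}du\le2\,(l-M)!\sum_{m\ge1}m^{M-1-l/2}=O(l^{l-M}).$$
The integral of $|g^*\eta|$ is therefore $O(C^ll^{-M})$. ∎

*Proof of Theorem 0.1, (c)$\Rightarrow$(a).* Let $a\notin\mathcal R_n$. By Proposition 2.2, $\chi(a)\ne0$. Multiplying $a$ on the left by an element of $\Gamma^n$ does not affect (c). So we may assume that $\chi(a)$ is nonzero on $\mathcal L_\infty^n=\mathbb R^n$, and hence on an open subset of it.

Let $b$ be the image of $a$ under the linear map $w\mapsto\sum_{w=uv}(-1)^{|u|}\tilde u*(vS)$. Since $\tau=\ell^{-1}\cdot S\ell$,
$$I_\tau(a)=I_\ell(b),\qquad\chi(a)=h_\infty(b).$$
For $m\in\mathbb Z^n$, let $c_m(t)$ be the coefficient in $b$ of the word with letters $(j,T^{m_j})$ arranged in the increasing order of the $t_j$. These functions are bounded, only finitely many are nonzero, and on $\mathbb R^n$ we have
$$\chi(a)(t)=\sum_mc_m(t-m).$$
Consider the tempered distributions
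$$D_j(\psi)=\frac1{j!}\sum_m\int_{\mathbb R^n}c_m(t)\,(m\cdot\nabla)^j\psi(t)\,dt.$$

The functions $\psi=t^\nu e^{-(t_1^2+\dots+t_n^2)/2}$, $\nu\in\mathbb N^n$, span a dense subspace of the Schwartz space. For each of them, the entire function $\delta\mapsto\sum_m\int c_m(t)\psi(t+\delta m)\,dt$ has Taylor coefficients $D_j(\psi)$ and takes the value $\int\chi(a)\psi$ at $\delta=1$. So the $D_j$ are not all zero. Let $D_N$ be the first nonzero one, and choose $\nu$ with $D_N(\psi)\ne0$.

Apply Lemma 2.3 with $\Sigma$ the set of labels in $b$ and $\nu_0=\max\nu_j$. For eigenforms $f_j\in S_l$ put
$$\eta_j=t^{\nu_j}G_{f_j}(t)\,dt,\qquad\phi(t)=\prod_jt_j^{\nu_j}G_{f_j}(t_j),\qquad\Theta(t)=\prod_j\vartheta(t_j+\sqrt K/4).$$
Here $\vartheta$ is a fixed smooth function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

In the coordinate $t$, the matrix $T$ acts by translation by $\delta=-2\pi i/\sqrt K$. By the lemma, every $g^*\eta_j$ has bounded mass on $\ell$, and
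$$I_\ell(b)=\sum_m\int c_m(t)\,\Theta(t)\,\phi(t+\delta m)\,dt+O(e^{-cK}).$$
By Cauchy's estimates, the bound and the convergence in Lemma 2.3(1) pass to each derivative on a slightly smaller region. Terms in which $\Theta$ is differentiated contribute $O(e^{-c\sqrt K})$. Taylor's formula therefore gives
$$I_\ell(b)=\sum_{j\le N}\delta^jD_j(\Theta\phi)+O(|\delta|^{N+1})=\delta^N\big(D_N(\psi)+o(1)\big).$$

So $I_\tau(a)\ne0$ for all large $l$, uniformly in the $f_j$. This number is a linear combination of the coefficients of $\langle a,R_{(l,\dots,l)}(\otimes f_j)\rangle$. Hence (c) fails. ∎

## 2.3. Comparison with $\mathcal I_n$ and $\mathcal A_n$

We write the definitions of [P1, Introduction, §5] with left ideals. One has $\mathcal I_1=\mathcal R_1$ and $\mathcal I_n=\bigcap_{j=0}^n\mathcal I_{n-1}[j]$, where $\mathcal I_{n-1}[j]$ is generated by:

- $\phi_j(\mathcal I_{n-1})$ for $0<j<n$, where $\phi_j$ repeats the $j$-th coordinate;
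- $(1,\mathcal I_{n-1})$ and $(1-T,1,\dots,1)$ for $j=0$;
- $(\mathcal I_{n-1},1)$ and $(1,\dots,1,1-US)$ for $j=n$.

The ideal $\mathcal A_n$ is generated by the elements $b*[j+1..n]$ with $b\in\mathcal I_j$, and by the reversal relation $wS-(-1)^n\tilde w$ for $w=[1..n]$. We have restored the sign $(-1)^n$, which the case $n=1$ requires.

*Proof of Proposition 0.2.* We show by induction that $\mathcal I_n$ is the kernel of $\chi$ on $\mathbb Z[\Gamma^n]$. Let $n\ge2$ and $a=\sum a_g\,g\in\mathbb Z[\Gamma^n]$.

For $0<j<n$, write uniquely $a=\sum_\gamma(1,\dots,\gamma,\dots,1)\,\phi_j(b_\gamma)$, with $\gamma$ in position $j+1$. The jump of $\chi(a)$ as $x_{j+1}$ increases through $\gamma x_j$ is $\chi(b_\gamma)$. So $a\in\mathcal I_{n-1}[j]$ exactly when all these jumps vanish.

The limit of $\chi(a)$ as $x_1\to+\infty$ in $\mathcal L_r$ is $-\chi\big(\sum_{g_1\infty=r}a_g\,(g_2,\dots,g_n)\big)$. So $a\in\mathcal I_{n-1}[0]$ exactly when all these limits vanish. The same holds for $x_n$ and $\mathcal I_{n-1}[n]$, since $US$ generates the stabiliser of $0$.

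Thus $\chi(a)=0$ implies $a\in\mathcal I_n$. Conversely, if $a\in\mathcal I_n$, then $\chi(a)$ has no jump in $x_1$ and tends to $0$ on every line, so it is zero. This proves the first assertion.

The reversal relation is killed by $\chi$, because $w\mapsto\chi(wS)$ is $\chi^{-1}$. Hence $\mathcal A_n\subset\mathcal R_n$. For $n\le2$, reversal brings every element into $\mathbb Z[\Gamma^n]$, which gives equality.

Let $n\ge3$. Let $\kappa:\Gamma\to\mathbb C^*$ be the homomorphism with $\kappa(S)=-1$ and $\kappa(U)=\zeta=e^{2\pi i/3}$, and let $\kappa(w)$ be its product over the labels of $w$. The character $w\mapsto\kappa(w)/|w|!$ kills $\mathsf S(w)$ and $\mathsf U(w)$, by the multinomial theorem. Therefore $\kappa(\mathcal I_j)=0$ for all $j$.

Put $\mu(w)=\kappa(w)$ if the indices of $w$ are increasing or decreasing, and $\mu(w)=0$ otherwise. Then $\mu$ kills all $G_n$-translates of the generators of $\mathcal A_n$. Now evaluate $\mu$ on $\mathsf U([1..3])*[4..n]$. The increasing words contribute $\sum_{i+j\le3}\zeta^{i+2j}=1$. The decreasing words contribute $1$ if $n\le4$, and $0$ otherwise. This element of $\mathcal R_n$ is therefore not in $\mathcal A_n$. ∎

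# Chapter 3. Decomposition of $W_k$

## 3.1. Manin's equations become quadratic

Let $\mathfrak n$ be a nilpotent Lie algebra over $\mathbb Q$ on which $\Gamma$ acts by automorphisms, and which is an algebraic module. Throughout, its class is at most $n+1$ and only the $V_l$ with $l\le\sum k_i$ occur in it. A *symbol* is an element $J\in\exp\mathfrak n$ such that
$$J\cdot SJ=1,\qquad J\cdot UJ\cdot U^2J=1.\tag{4}$$
For $x\in W(\mathfrak n)$ put $q(x)=\mathrm{pr}[x,Ux]\in\mathfrak n^\Gamma$.

The following is an analogue of the quadraticity theorem of Goldman and Millson [GM]. We prove it by successive approximation, as one normalises a one-relator presentation [La].

**Proposition 3.1.** *There is a bijection $\Psi$, natural in $\mathfrak n$, from $\{x\in W(\mathfrak n):q(x)=0\}$ onto the set of symbols. It satisfies $\log\Psi(x)\equiv x$ modulo $[\mathfrak n,\mathfrak n]$.*

*Proof.* **Coordinates.** For $l\ge4$, complete $X^{l-2}-1$ to a basis of $W_l$ by lifts $a_{l,\alpha},b_{l,\alpha}$ ($1\le\alpha\le d_l$) of a symplectic basis of $H_l$. Note that $W_2=0$. Each $x\in W(\mathfrak n)$ is uniquely
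$$x=\sum_{l,\alpha}\big(u_{l,\alpha}(a_{l,\alpha})+v_{l,\alpha}(b_{l,\alpha})\big)+(S-1)\epsilon,\qquad\epsilon=\sum_{l\ge4}w_l(1),$$
with $u_{l,\alpha},v_{l,\alpha},w_l\in\operatorname{Hom}_\Gamma(V_l,\mathfrak n)$. Define an alternating pairing on this Hom space, with values in $\mathfrak n^\Gamma$, by $\mathrm{pr}[u(P),v(Q)]=(P,Q)\,\beta(u,v)$. Brackets between different weights have no invariant part, so
$$q(x)=\sum_{l,\alpha}\beta(u_{l,\alpha},v_{l,\alpha}).\tag{5}$$

**A universal solution.** Let $\mathfrak f$ be the free nilpotent Lie algebra of class $n+1$ on $\bigoplus_lV_l^{2d_l}$. Name the inclusions of the summands $u_{l,\alpha},v_{l,\alpha}$. Let $\xi\in W(\mathfrak f)$ be the corresponding element with $\epsilon=0$, and put $\theta=q(\xi)$. Let $\mathfrak p=\bigoplus\mathfrak p_m$ be the largest quotient of $\mathfrak f$ in which $\theta$ is central.

We construct $Y\in\mathfrak p^-$, with linear term $\xi$, such that
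$$N(Y):=\log\big(e^Ye^{UY}e^{U^2Y}\big)=\theta/2.$$
For $x\in W(\mathfrak p)$, the Campbell–Hausdorff formula gives $N(x)=\frac12[x,Ux]$ plus longer brackets. Start with $Y=\xi$, and suppose that $N(Y)-\theta/2$ begins with a term $y$ of degree $m\ge2$. As $UN(Y)=\mathrm{Ad}(e^{-Y})N(Y)$ and $\theta$ is central and invariant, $y$ is fixed by $U$.

If $m=2$, then $\mathrm{pr}\,y=0$ by the definition of $\theta$. If $m\ge3$, add to $Y$ an element $x'\in W(\mathfrak p_{m-1})$, with coordinates $u',v'$. This leaves the degrees below $m$ unchanged and adds $\frac12([\xi,Ux']+[x',U\xi])$ to $y$. By (5), it changes $\mathrm{pr}\,y$ by
$$\tfrac12\sum_{l,\alpha}\big(\beta(u_{l,\alpha},v'_{l,\alpha})+\beta(u'_{l,\alpha},v_{l,\alpha})\big).$$
These elements fill $\mathfrak p_m^\Gamma$, because $\mathfrak p_m=[\mathfrak p_1,\mathfrak p_{m-1}]$. So we can arrange that $\mathrm{pr}\,y=0$. By (2), adding a suitable element of $\mathfrak p_m^-$ to $Y$ then removes $y$. The construction ends after finitely many steps.

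**The map $\Psi$.** Let $x\in W(\mathfrak n)$ with $q(x)$ central. Its coordinates $u,v$ define an equivariant morphism $\varphi_x:\mathfrak p\to\mathfrak n$ with $\varphi_x(\theta)=q(x)$. Put
$$\Psi(x)=e^{-\epsilon}\,e^{\varphi_x(Y)}\,e^{S\epsilon}.$$
This is natural in $\mathfrak n$ and has the required linear term. Since $T\epsilon=\epsilon$, we have $U\epsilon=S\epsilon$. Hence
$$\Psi(x)\cdot S\Psi(x)=1,\qquad\Psi(x)\cdot U\Psi(x)\cdot U^2\Psi(x)=e^{q(x)/2}.\tag{6}$$
Let $\mathfrak z$ be the centre of $\mathfrak n$. For $z\in W(\mathfrak z)$ we have $q(x+z)=q(x)$ and $\Psi(x+z)=\Psi(x)e^z$.

**Bijectivity.** We induct on $\dim\mathfrak n$. Injectivity follows from the last formula and injectivity for $\mathfrak n/\mathfrak z$.

Let $J$ be a symbol. Modulo $\mathfrak z$ it equals $\Psi(\bar x)$ with $q(\bar x)=0$. By semisimplicity, $\bar x$ lifts to some $x\in W(\mathfrak n)$. Then $q(x)\in\mathfrak z$, and $J=\Psi(x)e^z$ with $z\in\mathfrak z$. By (4) and (6),
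$$(1+S)z=0,\qquad(1+U+U^2)z=-q(x)/2.$$
Applying $\mathrm{pr}$ gives first $\mathrm{pr}\,z=0$, and then $q(x)=0$. So $z\in W(\mathfrak z)$ and $J=\Psi(x+z)$. ∎

## 3.2. Calculation of $W_k$

A *multilinear algebra* is a commutative $\mathbb Q$-algebra $A=\bigoplus_{B\subset[n]}A_B$ in which $A_BA_{B'}\subset A_{B\cup B'}$, this product being zero when $B$ meets $B'$. Put $\mathfrak n_A=\bigoplus_{B\ne\emptyset}A_B\otimes L_B$.

Let $\mathcal T_B$ be the sum, over all orderings of $B$, of the tensor products of the $V_{k_i}$, $i\in B$. Thus $\mathcal T_{[n]}=V_k^{\mathfrak S_n}$. The shuffle product makes $\mathcal T^*=\bigoplus\mathcal T_B^*$ a multilinear algebra. By Ree's theorem [Re], its graded morphisms to $A$ are exactly the elements of $\exp\mathfrak n_A\subset\bigoplus A_B\otimes\mathcal T_B$.

Let $\mathcal O$ be the quotient of $\mathcal T^*$ by the coefficients of the equations (4). It represents the functor of symbols. Given linear forms $\lambda_i\in V_{k_i}^*$, send a word $w$ to
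$$w_\lambda=(\lambda_{i_1}\circ g_1)\otimes\dots\otimes(\lambda_{i_m}\circ g_m)\in\mathcal T^*.$$
This respects shuffles, and
$$\mathsf S(w)_\lambda(J)=w_\lambda(J\cdot SJ),\qquad\mathsf U(w)_\lambda(J)=w_\lambda(J\cdot UJ\cdot U^2J).$$
So in degree $[n]$ the ideal defining $\mathcal O$ is spanned by the $a_\lambda$ with $a\in\mathcal R_n$. In other words, $\mathcal O_{[n]}=W_k^*$.

*Proof of Theorem 0.3, 1) and 2).* Let $\mathcal F$ be the free multilinear algebra on the spaces $W(L_B)^*$. Let $\mathcal O'$ be its quotient by the quadrics $\lambda\circ q$, for $\lambda\in(L_B^\Gamma)^*$. It represents the functor $A\mapsto\{x\in W(\mathfrak n_A):q(x)=0\}$.

Proposition 3.1 and Yoneda's lemma, applied to finite-dimensional algebras, give $\mathcal O\cong\mathcal O'$. The dual of $\mathcal O'_{[n]}$ is $\ker\partial$. This proves 1).

The isomorphism is the identity in each degree $\{i\}$. The multiplication $\bigotimes\mathcal O_{\{i\}}\to\mathcal O_{[n]}$ is dual to $P\mapsto\sum_\sigma P^\sigma$. So this last map becomes the projection of $\ker\partial$ onto the summand indexed by the partition into singletons.

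As $\partial$ lowers the number of blocks by exactly one, its kernel is graded by that number. The image of the projection is therefore the kernel of $\partial$ on $\bigotimes W_{k_i}$. There, merging $i$ and $j$ is the contraction by $\{\,,\}$ if $k_i=k_j$, and is zero otherwise. Passing to the quotient by the radicals proves 2). ∎

## 3.3. The dimension

*Proof of Theorem 0.3, 3).* We show that the Koszul complex of the quadrics over $\mathcal F$ has no higher homology in degree $[n]$.

The variables of $\mathcal F$ are the coordinates of elements $u_{l,\alpha}(C)$, $v_{l,\alpha}(C)$ and $w_l(C)$ of $\operatorname{Hom}_\Gamma(V_l,L_C)$, in fixed bases. For $C=\{i\}$ and $l=k_i$, the first of these is a single variable $u_\alpha(i)$. Assign costs as follows:

- $u_\alpha(i)$ costs $(\alpha+2-2i)^2$;
- each coordinate of $v_{l,\alpha}(C)$ costs $(\alpha+2-2\min C)^2$;
- every other variable costs more than twice the largest of these.

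Order monomials by total cost, breaking ties lexicographically.

Let $0\ne\lambda\in(L_B^\Gamma)^*$, so that $|B|\ge2$. We have $L_B=\sum_{i\in B}[V_{k_i},L_{B\setminus i}]$. By (5), $\lambda\circ q$ therefore contains a product of some $u_\alpha(i)$ with a coordinate of $v_{k_i,\alpha}(C)$, where $C=B\setminus\{i\}$. The coefficient of such a product does not depend on $\alpha$. So the cheapest monomial of $\lambda\circ q$ has this form, with
$$\alpha=i+\min C-2.$$
This value is available, since it lies between $1$ and $2n-3\le d_{k_i}$. By elimination, choose bases of the spaces $(L_B^\Gamma)^*$ whose quadrics have distinct cheapest monomials.

Suppose that two of these monomials divide the same monomial of degree $[n]$. If they share their $v$-variable, then $\alpha$ and $C$ agree, hence so does $i$. If they share their $u$-variable, then $\min C$ agrees, and multilinearity forces their $v$-variables to agree. So the two monomials are equal or coprime.

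In degree $[n]$, the Koszul complex of the cheapest monomials is thus a direct sum of augmented chain complexes of simplices, possibly empty, one for each monomial of that degree. It has no higher homology. It is the associated graded complex of the Koszul complex of the quadrics, which therefore has none either. Taking Euler characteristics,
$$\dim W_k=\sum_\pi\prod_{B\in\pi}\big(\dim W(L_B)-\dim L_B^\Gamma\big).$$
Now apply (3), noting that there are $(|B|-1)!$ cyclic permutations of $B$. ∎

# Chapter 4. Control of the space of multiperiods

## 4.1. The Hecke relations

The orthogonality $\{P_f,P_g\}=0$ is proved in [PP], and [MR] explains it by double integrals. Its Hecke translates are what $W_k$ does not see.

*Proof of Theorem 0.4.* By Theorem 0.3(2), $\Phi(W_k^{\rm H})$ is the whole space of tensors killed by the contractions $\{T_m\cdot,\cdot\}$. The projectors onto the planes $H_f$ are $\overline{\mathbb Q}$-linear combinations of Hecke operators. So on each summand $H_{f_1}\otimes\dots\otimes H_{f_n}$, the condition is symmetry in the positions that carry the same eigenform. Hence
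$$\Phi(W_k^{\rm H})\otimes\overline{\mathbb Q}=\bigoplus_{(f_1,\dots,f_n)}\ \bigotimes_f\operatorname{Sym}^{m_f}H_f,\tag{7}$$
where $m_f$ is the number of $i$ with $f_i=f$. By the shuffle formula, $\Phi R_k(\otimes f_i)=\otimes P_{f_i}$. This tensor has the required symmetry, so $W_k^{\rm H}$ is admissible.

If every repeated weight has $d_l=1$, the Hecke conditions add nothing. Otherwise take distinct eigenforms $f,g$ of a repeated weight $l$, and symplectic bases $a_f,b_f$ of $H_f$ and $a_g,b_g$ of $H_g$. Form a pure tensor with $b_f-b_g$ in one position of weight $l$, with $a_f+a_g$ in the other positions of that weight, and with one fixed nonzero vector for each other weight. All its Haberland contractions vanish, so it lies in $\Phi(W_k)\otimes\overline{\mathbb Q}$. The contraction twisted by the projector onto $H_f$ does not vanish. This proves 1). For $k=(24,24)$, the spaces $\Phi(W_k)$ and $\Phi(W_k^{\rm H})$ have dimensions $15$ and $14$.

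The space $W_k^{\rm H}$ is the smallest admissible one exactly when no nonzero rational linear form on $\Phi(W_k^{\rm H})$ kills all the tensors $\otimes P_{f_i}$. In the monomial basis of its summand in (7), such a tensor has coordinates proportional to the numbers $\prod_f\varrho_f^{e_f}$, $0\le e_f\le m_f$. This gives 2). When all $d_{k_i}=1$ there is a single summand and its basis is rational, which gives 3). ∎

## 4.2. Forms of the second kind

In this section scalars are extended to $\mathbb C$, and $\ell$ is again the path from $i$ to $i\infty$.

**Lemma 4.1.** *There are linear maps $f_{i,p}:V_{k_i}\to\widetilde S_{k_i}$, for $i\in[n]$ and $p\ge1$, with the following property. For distinct $i_1,\dots,i_m$ and distinct $p_1,\dots,p_m$,*
$$\int_\ell\omega_{f_{i_1,p_1}(v_1)}\cdots\omega_{f_{i_m,p_m}(v_m)}=\begin{cases}v_1\otimes\dots\otimes v_m&\text{if }p_1<\dots<p_m,\\0&\text{otherwise.}\end{cases}$$

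*Proof.* We construct $f=f_{i,p}(v)$ by induction on $p$, for $v$ in a basis. An integral that involves $f$ and forms already constructed is $\int_\ell\phi\,\omega_f$, where $\phi(z)$ is the product of an iterated integral from the start of $\ell$ to $z$ and one from $z$ to $i\infty$. The coordinates of these $\phi$ span a finite-dimensional space $\mathcal E$ of functions that converge exponentially fast at $i\infty$. It suffices to achieve
$$\int_\ell\phi\,\omega_f=\phi(i\infty)\,v\qquad(\phi\in\mathcal E).$$

These conditions prescribe a linear form $\psi\mapsto\int_\ell\psi f\,dz$ on the space $\sum_{s\le k_i-2}z^s\mathcal E$. They are consistent, because $\sum_sz^s\phi_s=0$ forces every $\phi_s(i\infty)$ to vanish.

Every linear form on that space comes from some $f$. Indeed, suppose that $\psi$ is orthogonal to all the forms $E_{k_i}/j^m\in\widetilde S_{k_i}$, $m\ge1$, where $E_{k_i}$ is the Eisenstein series. The function $1/j$ maps $\ell$ bijectively onto $(0,1/1728]$, so Weierstrass's approximation theorem gives $\psi=0$. ∎

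*Proof of Theorem 0.5.* Let $\mathcal D_B$ be the space of all multilinear forms on $\prod_{i\in B}\widetilde S_{k_i}$. Then $\mathcal D=\bigoplus\mathcal D_B$ is a multilinear algebra. Iterated integration along $\ell$ is a morphism $\iota:\mathcal T^*\to\mathcal D$, that is, an element $h\in\exp\mathfrak n_{\mathcal D}$. Integration along $\tau$ gives $J=h^{-1}\cdot Sh$, so that $J\cdot SJ=1$.

Each ideal triangle $\gamma(\infty,0,1)$ contains one point of $\Gamma e^{i\pi/3}$, and the loops around these points normally generate the fundamental group of their complement. So the iterated integrals along loops generate the same ideal of $\mathcal D$ as the finitely many coefficients $c_\alpha(J)$ of $J\cdot UJ\cdot U^2J-1$. A tensor $F$ is of the second kind exactly when its contraction with each $c_\alpha(J)$ vanishes. In that case $R_k(F)\in W_k\otimes\mathbb C$, by §3.2.

Conversely, let $\lambda\in\mathcal T_{[n]}^*$ vanish on $R_k(F)$ for all such $F$. Then $\lambda\circ R_k$ factors through those contractions, so
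$$\lambda(J)=\sum_\alpha c_\alpha(J)\,\phi_\alpha\qquad\text{with }\phi_\alpha\in\mathcal D.\tag{8}$$

Choose a linear form $\mathrm{Lim}$ on the space of all complex sequences that extends the limit of eventually constant ones. Define $\varpi:\mathcal D\to\mathcal T^*$, on the ordering $(i_1,\dots,i_m)$, by
$$\varpi(\phi)(v_1\otimes\dots\otimes v_m)=\mathrm{Lim}_{p_1}\cdots\mathrm{Lim}_{p_m}\ \phi\big(f_{i_1,p_1}(v_1),\dots,f_{i_m,p_m}(v_m)\big).$$
Only the values with $p_1<\dots<p_m$ matter. By Lemma 4.1, an element $\iota(\mu)$ is constant there, equal to the value of $\mu$ on the corresponding subword. Hence $\varpi(\iota(\mu)\phi)=\mu*\varpi(\phi)$, and $\varpi\circ\iota$ is the identity.

Applying $\varpi$ to (8) gives an identity of the same shape in $\mathcal T^*$, with $h$ replaced by the tautological element of $\exp\mathfrak n_{\mathcal T^*}$. We may therefore specialise $h$ at will.

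Let $J_0\in\exp\mathfrak n_{\mathcal O}$ be the universal symbol, and take $h=J_0^{-1/2}$, as in [M3, §1.2.2]. Then $h^{-1}\cdot Sh=J_0$, and every $c_\alpha(J_0)$ is zero. So $\lambda$ vanishes in $\mathcal O_{[n]}=W_k^*$. The image of the tensors of the second kind is therefore all of $W_k\otimes\mathbb C$. ∎
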